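\documentclass[aip,jmp]{revtex4-1}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{bbm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\mathbbm{1}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{qstn}[prop]{Question}

\begin{document}

\title{Transition probabilities and statistics\\ of postselected measurement sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Measurements placed between a preparation and a postselection change the probability that the postselection succeeds. For one projective measurement, Fritz determined the possible combinations of the transition probability $T$ without measurement, the transition probability $S$ with measurement, and the postselected outcome distribution. We solve this problem for every finite protocol of projective measurements with feedback. The answer is a system of second-order cone constraints of size linear in the protocol, and the Hilbert space dimension needed does not grow with the number of measurements. The possible pairs $(T,S)$ are given by $T/n\leq S\leq 1-(1-T)/\nu$, where $n$ counts the leaves of the decision tree and $\nu$ those of its largest binary subtree. We also find the exact region of pairs $(T,S)$ for $m$ projective measurements without feedback. Its upper boundary is the two-level value of Pechen, Il'in, Shuang and Rabitz. We prove that this value cannot be exceeded in any dimension, even by unsharp L\"uders measurements or by any other channels whose spectrum, as self-adjoint maps, lies in $[0,1]$.
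\end{abstract}

\maketitle

\section{Introduction}

A spin prepared pointing up is never found pointing down. If its horizontal component is measured in between, it is found pointing down half of the time. If one inserts many measurements along slowly turning axes, the spin follows them almost with certainty~\cite{AV}. An experimenter who reads each outcome before choosing the next axis does better still, and can halve the probability of failure at every step.

Fritz~\cite{Fritz} gave a complete account of the situation with one intermediate measurement. He related three observable quantities: the transition probability without the measurement, the transition probability with it, and the distribution of its outcomes over those runs in which the transition occurs. A projective measurement obeys strong constraints, while a generalized measurement obeys none.

Sequences of projective measurements lie between these extremes. Which constraints survive for them? How do they depend on the shape of the protocol, and on whether later measurements may be adapted to earlier outcomes? Can additional levels or unsharp measurements improve on the spin?

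With feedback, we characterize all three quantities jointly, for every finite protocol. Fritz's theorem is the case of a protocol with one step. Without feedback, we determine the exact relation between the two transition probabilities. We do not characterize the outcome distributions in that case, but we show that doing so would include deciding which matrices are unistochastic.

\paragraph{Synopsis.} Section~\ref{prelim} sets up the problem and reviews earlier work. Section~\ref{main} contains the two main theorems, one with feedback and one without. Section~\ref{discuss} derives closed formulas in several cases and finds the best enhancement of a transition probability for a protocol of given shape. Section~\ref{conclude} concludes. The auxiliary inequalities are proved in appendix~\ref{math}.

\paragraph{Notation.} Hilbert spaces have finite but unspecified dimension, at least $2$. Inner products are linear in the second argument, and we drop the ket symbol where convenient. The Hilbert--Schmidt norm is $\|\cdot\|_2$. A projective measurement is a family of orthogonal projections of any rank, possibly zero, which sum to $\id$.

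\section{Statement of the problem and previous results}
\label{prelim}

\paragraph{Outcome probabilities for postselected sequences.} The system is prepared in a unit vector $|\psi\rangle$, undergoes some measurements, and is postselected on a unit vector $|\phi\rangle$. There is no other dynamics. Mixed states are treated in remark~\ref{rems}.

The shape of a protocol \emph{with feedback} is a finite rooted tree $\Gamma$. We write $o$ for its root and $C(v)$ for the set of children of a vertex $v$. The root is an internal vertex, and each internal vertex has at least two children. At an internal vertex $v$, one performs a projective measurement $(\Pi_w)_{w\in C(v)}$ and moves to the child given by the outcome. At a leaf, one postselects. The $n$ leaves are thus the possible records of the experiment.

Define Kraus operators and unnormalized states by
\begin{equation}
\label{kraus}
K_o=\id,\qquad K_w=\Pi_wK_v\quad\textrm{for }w\in C(v),\qquad \chi_v=K_v\psi .
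\end{equation}
The probability of obtaining the record $\ell$ and then passing the postselection is $|\langle\phi|\chi_\ell\rangle|^2$. The \emph{transition probability}, the \emph{success probability} and the postselected distribution of records~\cite{ABL} are therefore
\[
T=|\langle\phi|\psi\rangle|^2,\qquad S=\sum_\ell|\langle\phi|\chi_\ell\rangle|^2,\qquad P(\ell)=\frac{|\langle\phi|\chi_\ell\rangle|^2}{S}.
\]

In a protocol \emph{without feedback}, $m$ measurements with $n_1,\ldots,n_m\geq2$ outcomes are fixed in advance. A measurement with Kraus operators $V_k$ defines the channel $\Phi(X)=\sum_kV_kXV_k^\dagger$, and then
\begin{equation}
\label{Sopen}
S=\langle\phi|\,\Phi_m\cdots\Phi_1\big(|\psi\rangle\langle\psi|\big)\,|\phi\rangle .
\end{equation}
Here we also allow \emph{L\"uders measurements}, for which $V_k=\sqrt{E_k}$ with an arbitrary POVM $(E_k)$. More generally, call a channel $\Phi$ \emph{semidefinite} if, as an operator on the hermitian matrices with inner product $\tr(XY)$, it is self-adjoint with spectrum in $[0,1]$. By lemma~\ref{luders}, every L\"uders measurement, and in particular every projective one, gives a semidefinite channel.

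\paragraph{The problem.} We ask the following.

\begin{qstn}
\label{mainqstn}
Let $T\in[0,1]$ and $S\in(0,1]$. For a given tree $\Gamma$, which triples $(T,S,P(\cdot))$ can occur with feedback? Which pairs $(T,S)$ can occur for $m$ measurements without feedback?
\end{qstn}

\paragraph{Previous results.} Fritz~\cite[Theorem III.1]{Fritz} proved that a triple occurs for one projective measurement if and only if
\begin{equation}
\label{fritz}
2\max_k\sqrt{P(k)}-\sum_k\sqrt{P(k)}\;\leq\;\sqrt{\frac TS}\;\leq\;\sum_k\sqrt{P(k)}\;\leq\;\frac1{\sqrt S}.
\end{equation}
He deduced that the pairs $(T,S)$ possible with $n$ outcomes are those with $T/n\leq S\leq(1+T)/2$. We take from his paper the use of polygon inequalities to eliminate the phases of amplitudes. Sequences without feedback have been studied for two alternating dichotomic measurements in~\cite{Fritz2}, and through Gram matrices in the context of temporal correlations in~\cite{BMKG}. Steering a state by projective measurements with feedback has been considered for prescribed sets of observables, for example in~\cite{Roa,Fu}. We know of no earlier characterization of the triples in question~\ref{mainqstn} beyond one measurement.

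Put $\theta=2\arccos\sqrt T$. Pechen, Il'in, Shuang and Rabitz~\cite{PISR} showed that $m$ projective measurements on a two-level system, without feedback, have the optimal success probability
\begin{equation}
\label{pisr}
F_m(T)\equiv\frac12\left(1+\cos^{m+1}\frac{\theta}{m+1}\right).
\end{equation}
For orthogonal states they suggested that the same value applies to multilevel systems, and left this open. Wang, Gao, Tang and Shuang~\cite{WGTS} state the reduction to two levels for pure states and rank-one projective measurements, so the statement in that case is theirs. Their argument differentiates, with respect to the measurement basis, relations derived only at a critical point. We have not been able to justify this step and do not use their result. Later papers of Pechen and Il'in give a lower bound for multilevel systems~\cite{PI} and a critical sequence which is locally optimal in each rank-one projection~\cite{IP}. Our proof is global and covers all semidefinite channels.

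\section{Main results}
\label{main}

We begin with feedback. A quotient $r^2/p$ with $p=0$ is read as $0$ if $r=0$, and as $+\infty$ otherwise.

\begin{thm}
\label{mainthm}
A triple $(T,S,P(\cdot))$ occurs for a protocol with tree $\Gamma$ if and only if there are numbers $p_v,r_v\geq0$, indexed by the vertices, such that
\begin{equation}
\label{boundary}
p_o=1,\qquad r_o=\sqrt T,\qquad r_\ell=\sqrt{S\,P(\ell)}\quad\textrm{for every leaf }\ell,
\end{equation}
and such that at every internal vertex $v$,
\begin{gather}
\sum_{w\in C(v)}p_w=p_v,\label{flow}\\
2\max_{w\in C(v)}r_w-\sum_{w\in C(v)}r_w\;\leq\;r_v\;\leq\;\sum_{w\in C(v)}r_w,\label{polygon}\\
\sum_{w\in C(v)}\frac{r_w^2}{p_w}\leq1.\label{bessel}
\end{gather}
In this case there is a model on $\C^{b+1}$, where $b$ is the largest number of outcomes of a single measurement in $\Gamma$.
\end{thm}

\begin{proof}
Given a model, put $p_v=\|\chi_v\|^2$ and $r_v=|\langle\phi|\chi_v\rangle|$. Then \eqref{boundary} holds. The vectors $\chi_w$, $w\in C(v)$, are mutually orthogonal and sum to $\chi_v$, which gives \eqref{flow}. The triangle inequality applied to $\langle\phi|\chi_v\rangle=\sum_w\langle\phi|\chi_w\rangle$ gives \eqref{polygon}. Finally, \eqref{bessel} is Bessel's inequality for $\phi$ and the orthonormal vectors $\chi_w/\sqrt{p_w}$ with $p_w>0$.

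Conversely, let the numbers be given. Fix unit vectors $\psi,\phi\in\C^{b+1}$ with $|\langle\phi|\psi\rangle|^2=T$. We construct the measurements from the root downwards, maintaining
\begin{equation}
\label{invariant}
\|\chi_v\|^2=p_v,\qquad|\langle\phi|\chi_v\rangle|=r_v .
\end{equation}
This holds at the root. Suppose that it holds at an internal vertex $v$. By \eqref{polygon} and lemma~\ref{polylem}, there are complex numbers $z_w$ with $|z_w|=r_w$ and $\sum_wz_w=\langle\phi|\chi_v\rangle$. Choose orthonormal vectors $e_*$ and $e_w$, $w\in C(v)$, and set
\[
\chi'=\sum_w\sqrt{p_w}\,e_w,\qquad
\phi'=\sum_{w:\,p_w>0}\frac{\overline{z_w}}{\sqrt{p_w}}\,e_w+\Big(1-\sum_w\frac{r_w^2}{p_w}\Big)^{1/2}e_* .
\]
By \eqref{bessel}, the square root is real, and $z_w=0$ whenever $p_w=0$. Hence
\[
\|\chi'\|^2=p_v,\qquad\|\phi'\|=1,\qquad\langle\phi'|\chi'\rangle=\langle\phi|\chi_v\rangle .
\]
The pairs $(\chi',\phi')$ and $(\chi_v,\phi)$ have the same Gram matrix, so some unitary $U$ maps the first pair to the second. Let $\Pi_w$ project onto $Ue_w$, and add the projection onto the orthogonal complement of all the $Ue_w$ to any one of the $\Pi_w$. The added projection annihilates $\chi_v$. Therefore $\chi_w=\sqrt{p_w}\,Ue_w$ and $\langle\phi|\chi_w\rangle=z_w$, which is \eqref{invariant} for the children of $v$.

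Because feedback is allowed, the choices made in different branches do not constrain each other. At the leaves, \eqref{invariant} says that the model reproduces $S$ and $P(\cdot)$.
\end{proof}

The auxiliary numbers are observable: $p_v$ is the probability of reaching $v$, and $r_v^2$ is the probability of reaching $v$ and passing the postselection if the protocol is cut off there. Condition \eqref{bessel} is equivalent to the existence of $t_w\geq0$ with
\[
r_w^2\leq t_wp_w,\qquad\sum_{w\in C(v)}t_w\leq1 .
\]
The first of these is a second-order cone constraint, and all the other conditions are linear. So \emph{the quantum region is convex in the coordinates $\sqrt T$ and $\sqrt{S\,P(\ell)}$}. For given $T$ and $P(\cdot)$, the allowed values of $\sqrt S$ form an interval, whose endpoints are the values of second-order cone programs with $O(n)$ variables and constraints.

Without feedback, one measurement has to serve all branches at once, and a different argument is needed.

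\begin{thm}
\label{openthm}
Let $m\geq1$, and let $F_m$ be as in \eqref{pisr}.
\begin{enumerate}
\item In any dimension and for any semidefinite channels $\Phi_1,\ldots,\Phi_m$, the success probability \eqref{Sopen} satisfies $S\leq F_m(T)$. In particular, this holds for any $m$ L\"uders measurements.
\item A pair $(T,S)$ occurs for projective measurements with $n_1,\ldots,n_m$ outcomes and without feedback if and only if
\begin{equation}
\label{openregion}
\boxed{\frac{T}{n_1\cdots n_m}\leq S\leq\frac12\left(1+\cos^{m+1}\frac{2\arccos\sqrt T}{m+1}\right)}
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
For unit vectors, write $\theta(x,y)=2\arccos|\langle x|y\rangle|\in[0,\pi]$. This is twice the Fubini--Study distance, so it obeys the triangle inequality. With $G_M(t)=\cos^M(t/M)$, part (a) reads
\begin{equation}
\label{claim}
2S-1\leq G_{m+1}\big(\theta(\psi,\phi)\big).
\end{equation}
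We prove this for all $\psi$ and $\phi$ by induction on $m$. For $m=0$ it is the identity $2T-1=\cos\theta(\psi,\phi)$.

Let $m\geq1$. The idea is to let the last channel act on the final state, and to use the leading eigenvector of the result as a new final state. Put
\[
\rho=\Phi_{m-1}\cdots\Phi_1\big(|\psi\rangle\langle\psi|\big),\qquad\sigma=\Phi_m\big(|\phi\rangle\langle\phi|\big).
\]
Both are density matrices. Since $\Phi_m$ is self-adjoint and $\Phi_m^2\leq\Phi_m$,
\begin{equation}
\label{purity}
S=\tr(\rho\sigma),\qquad\tr(\sigma^2)\leq\langle\phi|\sigma|\phi\rangle .
\end{equation}
Let $q_1\geq q_2$ be the two largest eigenvalues of $\sigma$, and let $e$ be a unit eigenvector for $q_1$. Define
\[
s=q_1-q_2\geq0,\qquad u=1-q_1-q_2\geq0,\qquad\alpha=\theta(\psi,e),\qquad\beta=\theta(e,\phi).
\]
We have $\sigma\leq q_2\id+s|e\rangle\langle e|$ and $2q_2-1=-s-u$. So every density matrix $\tau$ satisfies
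\begin{equation}
\label{test}
2\tr(\tau\sigma)-1\leq s\big(2\langle e|\tau|e\rangle-1\big)-u .
\end{equation}
Take first $\tau=\rho$. The induction hypothesis for the pair $(\psi,e)$ gives
\begin{equation}
\label{first}
2S-1\leq s\,G_m(\alpha)-u .
\end{equation}
Take next $\tau=|\phi\rangle\langle\phi|$. Together with \eqref{purity}, this gives
\[
s\cos\beta-u\;\geq\;2\tr(\sigma^2)-1\;\geq\;2(q_1^2+q_2^2)-1\;=\;(1-u)^2+s^2-1\;\geq\;s^2-2u .
\]
Thus $u\geq\max\{0,\,s^2-s\cos\beta\}$, and \eqref{first} becomes
\[
2S-1\leq s\cdot\min\big\{G_m(\alpha),\;G_m(\alpha)+\cos\beta-s\big\}.
\]
Since $\theta(\psi,\phi)\leq\alpha+\beta$, lemma~\ref{trig} now yields \eqref{claim}.

We turn to (b). The upper bound is a special case of (a). The amplitudes of the $n_1\cdots n_m$ records sum to $\langle\phi|\psi\rangle$, so the lower bound follows from the Cauchy--Schwarz inequality.

To obtain the values $T\leq S\leq F_m(T)$, we deform the qubit protocol of~\cite{PISR}, giving zero projections to any surplus outcomes. Join the Bloch vector of $\phi$ to that of $\psi$ by a great circle arc of length $\theta$. For $t\in[0,1]$, place the axis of the $j$th measurement on this arc at the angle $t\theta\,(1-\frac j{m+1})$ from $\phi$. A measurement projects the Bloch vector onto its axis, so $2S-1$ is the product of the cosines of the $m+1$ successive angles. Hence $S$ varies continuously from $T$ at $t=0$ to $F_m(T)$ at $t=1$.

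For the remaining values, use the states $\psi\otimes\xi_1\otimes\cdots\otimes\xi_m$ and $\phi\otimes\xi_1\otimes\cdots\otimes\xi_m$ with unit vectors $\xi_j\in\C^{n_j}$. Let the $j$th measurement act on $\C^{n_j}$ in the standard basis. Then $S=T\prod_j\sum_k|\xi_j(k)|^4$, and the $j$th factor takes every value in $[1/n_j,1]$.
\end{proof}

\begin{rem}
\label{rems}
\begin{enumerate}
\item Both theorems remain true for a mixed initial state $\rho_0$ and postselection on an effect $\sigma_0\geq0$ of trace $1$, with $T=\tr(\rho_0\sigma_0)$. Only necessity has to be checked.

For theorem~\ref{mainthm}, take $p_v=\tr(K_v\rho_0K_v^\dagger)$ and $r_v=\|\sqrt{\sigma_0}K_v\sqrt{\rho_0}\|_2$. Conditions \eqref{boundary}--\eqref{polygon} follow as before. Moreover $K_w\rho_0K_w^\dagger\leq p_w\Pi_w$, so $r_w^2\leq p_w\tr(\sigma_0\Pi_w)$, which gives \eqref{bessel}.

For theorem~\ref{openthm}, decompose $\rho_0$ and $\sigma_0$ into pure states. This writes $(T,S)$ as a convex combination of pairs belonging to pure states, and $F_m$ is concave by lemma~\ref{concave}.

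\item Theorem~\ref{openthm}(a) also covers $m$ periods of continuous monitoring, of any duration, with a fixed set of observables $A_i$ in each period. Indeed, the Lindblad generator $X\mapsto-\sum_i[A_i,[A_i,X]]$ is self-adjoint and negative semidefinite, so its exponentials are semidefinite channels. The $A_i$ need not commute.

\item Self-adjointness of the channels is not enough. Conjugation by a Pauli matrix is self-adjoint and achieves $S=1$ with $T=0$.
\end{enumerate}
\end{rem}

\section{Discussion}
\label{discuss}

We now eliminate the auxiliary variables of theorem~\ref{mainthm} in several cases. Measurements in this section are projective unless stated otherwise.

One elimination will be used repeatedly. Suppose that all children of $v$ are leaves. Then numbers $p_\ell$ satisfying \eqref{flow} and \eqref{bessel} at $v$ exist if and only if
\begin{equation}
\label{lastlevel}
p_v\geq\Big(\sum_{\ell\in C(v)}r_\ell\Big)^2 .
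\end{equation}
Necessity is the Cauchy--Schwarz inequality. For sufficiency, choose $p_\ell$ proportional to $r_\ell$, or split $p_v$ arbitrarily if all $r_\ell$ vanish.

\paragraph{Case of one measurement.} Here the root is the only internal vertex. Conditions \eqref{polygon} and \eqref{lastlevel} are exactly Fritz's inequalities \eqref{fritz}.

\paragraph{Case of a balanced last measurement.} Suppose that all leaves have depth $m$. For each vertex $v$ of depth $m-1$, put $\lambda_v=\sum_{\ell\in C(v)}\sqrt{P(\ell)}$, and define
\[
D_{1/2}=\Big(\sum_v\lambda_v\Big)^2,\qquad D_{1/2}^{\mathrm{last}}=\sum_v\lambda_v^2 .
\]
The first is the exponential of the R\'enyi $\frac12$-entropy of the whole record. The second is the exponential of Arimoto's conditional $\frac12$-entropy~\cite{Arimoto} of the last outcome given the earlier ones. Call $P(\cdot)$ \emph{balanced} if $2\sqrt{P(\ell)}\leq\lambda_v$ for every leaf $\ell$ with parent $v$.

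\begin{prop}
\label{balanced}
Every triple which occurs for such a tree satisfies
\begin{equation}
\label{balregion}
\boxed{\frac{T}{D_{1/2}}\leq S\leq\frac1{D_{1/2}^{\mathrm{last}}}}
\end{equation}
If $P(\cdot)$ is balanced, these inequalities are also sufficient.
\end{prop}

\begin{proof}
Put $L_v=\sqrt S\lambda_v$, so that \eqref{balregion} says $\sqrt T\leq\sum_vL_v$ and $\sum_vL_v^2\leq1$. The first inequality follows by iterating the right half of \eqref{polygon}. The second follows by summing \eqref{lastlevel}.

Conversely, we claim that there are numbers $p_v$ at depth $m-1$ with
\[
p_v\geq L_v^2,\qquad\sqrt T\,p_v\leq L_v,\qquad\sum_vp_v=1 .
\]
This is clear for $T=0$. For $T>0$, the intervals $[L_v^2,L_v/\sqrt T]$ are non-empty because $L_v\leq1$. Their left endpoints sum to at most $1$ and their right endpoints to at least $1$, which proves the claim.

Extend $p$ towards the root by \eqref{flow}, and set $r_v=\sqrt T\,p_v$ at all internal vertices. At depth $m-1$, condition \eqref{lastlevel} and the right half of \eqref{polygon} hold by construction. The left half holds because $P(\cdot)$ is balanced. At smaller depth, $r_v=\sum_wr_w$ and $\sum_wr_w^2/p_w=Tp_v\leq1$. So theorem~\ref{mainthm} applies.
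\end{proof}

For one measurement, all the randomness of the record is paid for in success probability, through $S\leq1/D_{1/2}$. For a balanced record obtained with feedback, only the last step is paid for. For example, the uniform distribution on $\{1,\ldots,k\}^m$ occurs exactly when $Tk^{-m}\leq S\leq k^{-1}$, whereas a single measurement with $k^m$ equally likely outcomes has $S\leq k^{-m}$.

\paragraph{Case of two measurements with $T$ unspecified.} Now let $P(i,j)$ be arbitrary, and omit any first outcome $i$ of probability zero. Put
\[
\lambda_i=\sum_j\sqrt{P(i,j)},\qquad\mu_i=\max\Big\{0,\;2\max_j\sqrt{P(i,j)}-\lambda_i\Big\}.
\]
Let $\kappa\geq0$ be the smallest number for which $y_i^*=\max\{\lambda_i^2,\kappa\mu_i\}$ satisfies $\sum_i\mu_i^2/y_i^*\leq1$. Then $S$ and $P(\cdot)$ occur with feedback, for some $T$, if and only if
\begin{equation}
\label{twostep}
\frac1S\geq\sum_i\max\{\lambda_i^2,\kappa\mu_i\}.
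\end{equation}

To see this, note that the conditions at the vertex $i$ are $p_i\geq S\lambda_i^2$ and $\sqrt S\mu_i\leq r_i\leq\sqrt S\lambda_i$. At the root, \eqref{polygon} can always be met by choosing $\sqrt T=\sum_ir_i$, which is at most $1$ by \eqref{flow}, \eqref{bessel} and Cauchy--Schwarz. So we may take $r_i=\sqrt S\mu_i$. In terms of $y_i=p_i/S$, what remains is
\[
y_i\geq\lambda_i^2,\qquad\sum_i\mu_i^2/y_i\leq1,\qquad\sum_iy_i=1/S .
\]
The first two conditions hold for $y^*$ and persist when the $y_i$ increase, so \eqref{twostep} is sufficient. For necessity, $y_i^*$ minimizes $y+\kappa^2\mu_i^2/y$ on $y\geq\lambda_i^2$, and either $\kappa=0$ or $\sum_i\mu_i^2/y_i^*=1$. Hence any admissible $y$ satisfies
\[
\sum_iy_i\;\geq\;\sum_iy_i^*+\kappa^2\Big(\sum_i\frac{\mu_i^2}{y_i^*}-\sum_i\frac{\mu_i^2}{y_i}\Big)\;\geq\;\sum_iy_i^* .
\]

\paragraph{Case of two measurements without feedback.} A doubly stochastic matrix $B$ is \emph{unistochastic} if $B_{ij}=|U_{ij}|^2$ for some unitary $U$.

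\begin{prop}
\label{unist}
Let $B$ be a doubly stochastic $k\times k$ matrix with $k\geq2$, and let $P(i,j)=B_{ij}/k$ and $S=1/k$. With feedback, these data occur for every $T$. Without feedback, they occur for some $T$ if and only if $B$ is unistochastic.
\end{prop}

\begin{proof}
With feedback, take $p_i=r_i=1/k$. The leaf values $r_{ij}=\sqrt{B_{ij}}/k$ satisfy $\max_jr_{ij}\leq r_i\leq\sum_jr_{ij}\leq\sqrt{p_i}$, which gives \eqref{polygon} and \eqref{lastlevel} at $i$. The conditions at the root hold for every $T$.

Without feedback, let the measurements be $(\Pi_i)$ and $(\Pi'_j)$. Write $\Pi_i\psi=\sqrt{p_i}\,e_i$ and $\Pi_j'\phi=\sqrt{q_j}\,f_j$. The probabilities $p_i$ and $q_j$ are positive, since $B$ has no zero row or column. The families $(e_i)$ and $(f_j)$ are orthonormal, and $B_{ij}/k^2=p_iq_j|\langle f_j|e_i\rangle|^2$. Bessel's inequality and the inequality of arithmetic and geometric means give
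\[
k^2\;\geq\;k\sum_{i,j}|\langle f_j|e_i\rangle|^2\;=\;\sum_{i,j}\frac{B_{ij}}{k}\,\frac1{p_iq_j}\;\geq\;\prod_ip_i^{-1/k}\prod_jq_j^{-1/k}\;\geq\;k^2 .
\]
Equality in the last step forces $p_i=q_j=1/k$, so $B_{ij}=|\langle f_j|e_i\rangle|^2$. Equality in the first step forces both families to span the same space, so $B$ is unistochastic.

Conversely, suppose that $B_{ij}=|\langle f_j|e_i\rangle|^2$ for two orthonormal bases of $\C^k$. Measuring these bases between $\psi=k^{-1/2}\sum_ie_i$ and $\phi=k^{-1/2}\sum_jf_j$ reproduces the data.
\end{proof}

So a version of theorem~\ref{mainthm} without feedback would contain a description of the unistochastic matrices, a set which is intricate already for $k=4$~\cite{BEKTZ}. The proposition also shows that postselected statistics can certify the use of feedback. The $3\times3$ matrix with zero diagonal and all other entries $\frac12$ is not unistochastic, because two rows whose supports share exactly one position cannot be orthogonal.

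\paragraph{The $T$-$S$-region with feedback.} Put $\nu_\ell=1$ at the leaves of $\Gamma$, and define recursively
\[
\nu_v=\max\big\{\nu_w+\nu_{w'}\;:\;w,w'\in C(v),\ w\neq w'\big\}.
\]
Then $\nu\equiv\nu_o$ is the largest number of leaves that can remain when only two children are kept at each internal vertex.

\begin{prop}
\label{TS}
A pair $(T,S)$ occurs for a tree $\Gamma$ with $n$ leaves if and only if
\begin{equation}
\label{TSregion}
\boxed{\frac Tn\leq S\leq1-\frac{1-T}{\nu}}
\end{equation}
\end{prop}

\begin{proof}
The lower bound follows from $\sqrt T\leq\sum_\ell r_\ell\leq\sqrt{nS}$. For the upper bound, let $f(\chi)=\|\chi\|^2-|\langle\phi|\chi\rangle|^2$. Lemma~\ref{weighted} gives
\[
\frac{f(\chi_v)}{\nu_v}\leq\sum_{w\in C(v)}\frac{f(\chi_w)}{\nu_w}
\]
at every internal vertex. Iterating from the root, we get $(1-T)/\nu\leq\sum_\ell f(\chi_\ell)=1-S$.

The upper bound is attained on a qubit. Take an orthonormal basis $\phi,\eta$ of $\R^2$ and $\psi=\sqrt T\phi+\sqrt{1-T}\,\eta$. Fix a binary subtree obtained by keeping two children $w,w'$ with $\nu_w+\nu_{w'}=\nu_v$ at each step, and assign zero projections to the discarded children. As a real rank-one projection $\Pi$ turns from $|\phi\rangle\langle\phi|$ to $|\eta\rangle\langle\eta|$, the number $\langle\eta|\Pi|\chi_v\rangle$ moves continuously from $0$ to $\langle\eta|\chi_v\rangle$. We can therefore choose $\Pi_w$ and $\Pi_{w'}=\id-\Pi_w$ so as to split $\langle\eta|\chi_v\rangle$ in the ratio $\nu_w:\nu_{w'}$. Each of the $\nu$ leaves of the subtree then has $\langle\eta|\chi_\ell\rangle=\sqrt{1-T}/\nu$, so $1-S=(1-T)/\nu$.

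Finally, consider all solutions of \eqref{flow}--\eqref{bessel} with $p_o=1$ and $r_o=\sqrt T$. They form a convex set, on which $\sum_\ell r_\ell^2$ is continuous. We have just seen that this function takes the value $1-(1-T)/\nu$. It takes the value $T/n$ at the solution $p_v=n_v/n$, $r_v=\sqrt T\,p_v$, where $n_v$ counts the leaves of the subtree rooted at $v$. So it takes every value in between, and theorem~\ref{mainthm} provides a model for each positive one.
\end{proof}

Thus a protocol can divide the failure probability by $\nu$, and by no larger factor. One measurement has $\nu=2$, which is Fritz's factor. A chain of $m$ measurements, in which all outcomes but one end the protocol, has $\nu=m+1$ however many outcomes there are.

If all leaves have depth $m$, then $\nu=2^m$. In this special case the upper bound also follows by iterating Fritz's inequality, and iterating the case $m=1$ of theorem~\ref{openthm}(a) extends it to L\"uders measurements. For projective and L\"uders measurements alike, the least failure probability after $m$ steps is therefore
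\[
\frac{1-T}{2^m}\quad\textrm{with feedback},\qquad\qquad1-F_m(T)=\frac{\theta^2}{4(m+1)}+O(m^{-2})\quad\textrm{without}.
\]

\section{Conclusion}
\label{conclude}

For any finite protocol of projective measurements with feedback, the compatibility of the two transition probabilities with the postselected statistics is decided by three local conditions on the decision tree: conservation of probability, the polygon inequalities, and Bessel's inequality. These conditions are convex in the moduli of the amplitudes. They lead to explicit trade-offs between randomness and success, and the optimal reduction of the failure probability is the number of leaves of the largest binary subtree.

Without feedback, the optimal success probability is that of a qubit under sharp measurements. Neither more levels, nor degenerate projections, nor unsharp L\"uders measurements improve on it. The joint statistics without feedback remain undetermined, and already for two measurements they include the unistochasticity problem.

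\appendix
\section{Mathematical appendix}
\label{math}

The first lemma is the classical criterion for the existence of a planar polygon with given sides. It is~\cite[Lemma A.1]{Fritz} applied to the numbers $|z|,r_1,\ldots,r_k$, followed by a common rotation of all sides.

\begin{lem}
\label{polylem}
Let $z\in\C$ and $r_1,\ldots,r_k\geq0$. There are $z_i\in\C$ with $|z_i|=r_i$ and $\sum_iz_i=z$ if and only if
\[
2\max_ir_i-\sum_ir_i\leq|z|\leq\sum_ir_i .
\]
\end{lem}

The next fact is also standard.

\begin{lem}
\label{luders}
If $V_k\geq0$ and $\sum_kV_k^2=\id$, then $\Phi(X)=\sum_kV_kXV_k$ is a semidefinite channel.
\end{lem}

\begin{proof}
Self-adjointness follows from cyclicity of the trace. For hermitian $X$,
\[
\tr\big(X\Phi(X)\big)=\sum_k\big\|V_k^{1/2}XV_k^{1/2}\big\|_2^2\geq0,\qquad
\tr(X^2)-\tr\big(X\Phi(X)\big)=\frac12\sum_k\big\|[V_k,X]\big\|_2^2\geq0 .\qedhere
\]
\end{proof}

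Recall that $G_M(t)=\cos^M(t/M)$. This function is non-negative and decreasing on $[0,M\pi/2]$.

\begin{lem}
\label{trig}
Let $m\geq1$ and $s\geq0$, and let $\alpha,\beta,\theta\in[0,\pi]$ satisfy $\theta\leq\alpha+\beta$. With $c=G_m(\alpha)$,
\[
s\cdot\min\{c,\;c+\cos\beta-s\}\leq G_{m+1}(\theta).
\]
\end{lem}

\begin{proof}
Call the left-hand side $Q$. The right-hand side is non-negative, so we may assume that $c>0$ and $c+\cos\beta>0$. In particular, $\alpha<m\pi/2$.

Concavity of $\log\cos$ on $[0,\pi/2)$ shows that for $x\in[0,m\pi/2)$ and $y\in[0,\pi/2)$ with $x+y\geq\theta$,
\begin{equation}
\label{jensen}
G_m(x)\cos y\leq G_{m+1}(x+y)\leq G_{m+1}(\theta).
\end{equation}

Suppose first that $c\leq\cos\beta$, so that $\beta<\pi/2$. If $s\leq\cos\beta$, then $Q\leq sc\leq c\cos\beta$. If $s>\cos\beta$, then
\[
Q\leq s(c+\cos\beta-s)=c\cos\beta-(s-c)(s-\cos\beta)\leq c\cos\beta .
\]
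In both cases, \eqref{jensen} with $(x,y)=(\alpha,\beta)$ gives the claim.

Suppose now that $c>\cos\beta$. Write $c=\cos\gamma$ with $\gamma\in[0,\pi/2)$. Then $\gamma<\beta<\pi-\gamma$, so $\delta=(\beta+\gamma)/2$ lies in $(\gamma,\pi/2)$. We have
\[
Q\leq s(c+\cos\beta-s)\leq\Big(\frac{\cos\gamma+\cos\beta}2\Big)^2=\cos^2\delta\,\cos^2\frac{\beta-\gamma}2\leq\cos^2\delta .
\]
For $t\in[0,\pi/2)$, define $A(t)\in[0,m\pi/2)$ by $G_m(A(t))=\cos t$. Thus $A(\gamma)=\alpha$. From $\cos(A(t)/m)=(\cos t)^{1/m}\geq\cos t$ we get $A(t)/m\leq t$. Logarithmic differentiation then gives, for $t>0$,
\[
A'(t)=\frac{\tan t}{\tan(A(t)/m)}\geq1 .
\]
Hence $A(\delta)+\delta\geq\alpha+(\delta-\gamma)+\delta=\alpha+\beta\geq\theta$. Since $\cos^2\delta=G_m(A(\delta))\cos\delta$, the claim follows from \eqref{jensen} with $(x,y)=(A(\delta),\delta)$.
\end{proof}

\begin{lem}
\label{concave}
For $m\geq1$, the function $F_m$ is concave on $[0,1]$.
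\end{lem}

\begin{proof}
Put $M=m+1$ and $x=\theta/M$. For $0<T<1$ we have $0<x<\pi/M$ and $2T-1=\cos Mx$, so
\[
\frac1{F_m'(T)}=\frac{\sin Mx}{\sin x\,\cos^{M-1}x}=2^{M-1}\prod_{1\leq k<M/2}\left(1-\frac{\cos^2(k\pi/M)}{\cos^2x}\right).
\]
The second equality is the Chebyshev factorization $\sin Mx/\sin x=2^{M-1}\prod_{k=1}^{M-1}\big(\cos x-\cos\frac{k\pi}M\big)$, with the factors $k$ and $M-k$ paired. Each factor in the display is positive and decreasing in $x$, and $x$ is decreasing in $T$. So $F_m'$ is non-increasing, and continuity extends concavity to the endpoints.
\end{proof}

The last lemma is a weighted form of Fritz's inequality $1-T\leq2(1-S)$, which is the case of equal weights.

\begin{lem}
\label{weighted}
Let $\phi$ be a unit vector and $f(\chi)=\|\chi\|^2-|\langle\phi|\chi\rangle|^2$. Let $\Pi_1,\ldots,\Pi_k$ be a projective measurement with $k\geq2$. Let $\nu_1,\ldots,\nu_k>0$ and $\nu=\max_{i\neq j}(\nu_i+\nu_j)$. Then for every vector $\chi$,
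\[
\frac{f(\chi)}{\nu}\leq\sum_i\frac{f(\Pi_i\chi)}{\nu_i}.
\]
\end{lem}

\begin{proof}
Put $a_i=\Pi_i\chi$, $b_i=\Pi_i\phi$ and $d_i=\|a_i\|^2\|b_i\|^2-|\langle b_i|a_i\rangle|^2\geq0$. We have $2f(\chi)=\|\chi\otimes\phi-\phi\otimes\chi\|^2$. Decomposing this vector with the projections $\Pi_i\otimes\Pi_j$ gives
\[
f(\chi)=\sum_id_i+\sum_{i<j}\|a_i\otimes b_j-b_i\otimes a_j\|^2 .
\]
By the triangle and Cauchy--Schwarz inequalities, the term with indices $i<j$ is at most
\[
\big(\|a_i\|\|b_j\|+\|a_j\|\|b_i\|\big)^2\leq(\nu_i+\nu_j)\left(\frac{\|a_i\|^2\|b_j\|^2}{\nu_i}+\frac{\|a_j\|^2\|b_i\|^2}{\nu_j}\right).
\]
Now use $\nu_i+\nu_j\leq\nu$, $\nu_i\leq\nu$ and $\sum_{j\neq i}\|b_j\|^2=1-\|b_i\|^2$ to obtain
\[
f(\chi)\leq\nu\sum_i\frac{d_i+\|a_i\|^2\big(1-\|b_i\|^2\big)}{\nu_i}.
\]
The $i$th numerator equals $\|a_i\|^2-|\langle b_i|a_i\rangle|^2=f(a_i)$.
\end{proof}

\end{document}
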